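\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\numberwithin{equation}{section}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\A}{\mathscr{A}}
\newcommand{\Hm}{\mathcal{H}}
\newcommand{\Log}{\operatorname{Log}}
\newcommand{\MV}{\operatorname{MV}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\MVol}{\operatorname{MultiVol}}
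\newcommand{\conj}{\operatorname{conj}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\im}{\operatorname{Im}}

\title{The maximal order of the volume of amoebas}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14T20, 32A60, 52A39}
\keywords{Amoebas, multivolume, mixed volume, Monge--Amp\`ere measure, linear spaces}

\begin{document}

\begin{abstract}
We prove that the amoeba of any variety of dimension $k$ and degree $d$ in $(\C^*)^n$, $n\ge2k$, has $2k$-dimensional volume at most $\pi^{2k}d^2\binom{n-k}k^{1/2}\binom n{2k}^{1/2}$. The previous bound, for smooth complete intersections, had the constant $\binom n{2k}$. The growth in $n$ is thereby lowered from $n^{2k}$ to $n^{3k/2}$, which is the true order: for every $n>2k$ our constant is within a factor $(4/\pi)^{k/2}$ of the best one. We determine the best constant when $n=2k+1$, where it is $1+k\sqrt2$, and for curves of every degree, where it is $\sqrt1+\dots+\sqrt{n-1}$. We also improve the bound in terms of Newton polytopes. All the upper bounds come from one inequality, which controls a Finsler volume of the amoeba, attached to an arbitrary convex body, by a mixed volume.
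\end{abstract}

\maketitle

\section{Introduction}

The amoeba of an algebraic variety $V\subset(\C^*)^n$ is its image $\A(V)\subset\R^n$ under $\Log(z)=(\log|z_1|,\dots,\log|z_n|)$ \cite[Chapter 6]{GKZ94}. We always assume that $V$ is closed in the torus and of pure dimension $k\ge1$, with $n\ge2k$. It may be singular or reducible. Its degree $d$ is that of its closure in $\PP^n$, and the volume of its amoeba is the Hausdorff measure $\Hm^{2k}(\A(V))$. The multivolume $\MVol(V)\ge\Hm^{2k}(\A(V))$ is the volume in which each point is counted as many times as it has preimages in $V$.

Passare and Rullg{\aa}rd \cite{PR04} bounded the area of the amoeba of a plane curve, and Mikhalkin and Rullg{\aa}rd \cite{MR01} described the extremal curves. Madani and Nisse \cite{MN13} obtained the finiteness of the volume in higher dimension, and Mikhalkin \cite{Mik17} an explicit bound for $n=2k$. For $n>2k$, the main estimate of Nisse \cite[Theorem 4.1 and Corollary 4.2]{Nis26a} applies to a smooth complete intersection with Newton polytopes $\Delta_1,\dots,\Delta_{n-k}$, cut out by polynomials of degrees $d_1,\dots,d_{n-k}$. It reads
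\begin{equation}\label{eq:old}
\Hm^{2k}(\A(V))\le\pi^{2k}\sum_{|I|=2k}\alpha_I\le\pi^{2k}\binom n{2k}(d_1\cdots d_{n-k})^2,
\end{equation}
where $\alpha_I$ is a mixed volume attached to the projection onto the coordinates in $I$. The same projections are used in \cite{Nis26b}, where the upper bound for $k$-planes is again $\binom n{2k}\pi^{2k}$. When $n>2k$ and $\sum_I\alpha_I>0$, the first inequality in \eqref{eq:old} is known to be strict \cite[Theorem 1.2]{Nis26a}. We show that \eqref{eq:old} loses a factor of order $n^{k/2}$.

For a compact convex set $K\subset\R^n$ put $\widetilde K=\{(y,-y):y\in K\}\subset\R^{2n}$ and
$$\alpha_K=\MV\big(\Delta_1\times0,\dots,\Delta_{n-k}\times0,\ 0\times\Delta_1,\dots,0\times\Delta_{n-k},\ \widetilde K,\dots,\widetilde K\big).$$
Here $\widetilde K$ occurs $2k$ times, and $\MV(P,\dots,P)=(2n)!\Vol(P)$. For $S\subset[n]=\{1,\dots,n\}$ let $\Sigma_S=\conv(0,e_j:j\in S)$, and let $\Sigma=\Sigma_{[n]}$. The number $\alpha_I$ in \eqref{eq:old} is $\alpha_{\Sigma_I}$ (Remark \ref{rem:alpha}). Our first result replaces $\sum_I\alpha_I$ by its geometric mean with the single mixed volume $\alpha_\Sigma$.

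\begin{theorem}\label{thm:main}
Every variety $V\subset(\C^*)^n$ of dimension $k$ and degree $d$, with $n\ge2k$, satisfies
\begin{equation}\label{eq:main}
\Hm^{2k}(\A(V))\le\MVol(V)\le\pi^{2k}\binom{n-k}k^{1/2}\binom n{2k}^{1/2}d^2 .
\end{equation}
If $V$ is the zero set of $n-k$ Laurent polynomials with Newton polytopes $\Delta_1,\dots,\Delta_{n-k}$, then
\begin{equation}\label{eq:mainMV}
\MVol(V)\le\pi^{2k}\Big(\alpha_\Sigma\sum_{|I|=2k}\alpha_I\Big)^{1/2},\qquad\text{and}\qquad\alpha_\Sigma\le\sum_{|I|=2k}\alpha_I .
\end{equation}
\end{theorem}

Our second result measures the sharpness of \eqref{eq:main}. Let $c(n,k)$ be the least constant such that $\Hm^{2k}(\A(V))\le\pi^{2k}c(n,k)\,d^2$ for all $V$. Let $P(n,k)$ be the set of $a\in\Z_{\ge1}^k$ with $a_1+\dots+a_k\le n-k$. The constant of \eqref{eq:old} can be written $\binom n{2k}=\sum_{a\in P(n,k)}a_1\cdots a_k$, and we put
$$s(n,k)=\sum_{a\in P(n,k)}\sqrt{a_1\cdots a_k}.$$

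\begin{theorem}\label{thm:sharp}
Let $n>2k$.

\textup{(a)} One has
$$s(n,k)\le c(n,k)\le\binom{n-k}k^{1/2}\binom n{2k}^{1/2}\le\Big(\frac4\pi\Big)^{k/2}s(n,k).$$
In particular, for each $k$ the constant $c(n,k)$ has exact order $n^{3k/2}$. The lower bound is already forced by $k$-planes, and by the varieties of degree $p^k$ for any given integer $p\ge1$.

\textup{(b)} For every $k$, $c(2k+1,k)=s(2k+1,k)=1+k\sqrt2$, and no variety attains this constant.

\textup{(c)} For every $d\ge1$, the supremum of the areas of the amoebas of curves of degree $d$ in $(\C^*)^n$ is $\pi^2d^2(\sqrt1+\sqrt2+\dots+\sqrt{n-1})$. Thus $c(n,1)=s(n,1)$.
\end{theorem}

Part (b) gives the supremum of the volume for $k$-planes in $(\C^*)^{2k+1}$, asked for in \cite[Problem 16.1]{Nis26a}. It also confirms the value $\frac{1+2\sqrt2}4\pi^4$ proposed in \cite[Problem 16.3]{Nis26a} for squares of real lines (Corollary \ref{cor:planes}). For $k\ge2$ and $n\ge2k+2$ we do not determine $c(n,k)$ exactly.

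The upper bounds rest on the following inequality. At a smooth point of $V$ let $v_j$ be the gradient of $\log|z_j|$ on $V$, and put
$$H_K=(2k)!\,\Vol_{2k}\Big\{\sum_jy_jv_j:\ y\in K\Big\}.$$
When $K$ is the dual unit ball of a norm on $\R^n$, the integral of $H_K$ is, up to a constant factor, the Holmes--Thompson volume \cite{HT79} of the amoeba for this norm, counted with multiplicity.

\begin{theorem}\label{thm:convex}
If the $k$-dimensional variety $V$ is the zero set of $n-k$ Laurent polynomials with Newton polytopes $\Delta_1,\dots,\Delta_{n-k}$, then $\int_VH_K\,d\mathrm{vol}\le\pi^{2k}\alpha_K$ for every compact convex set $K\subset\R^n$.
\end{theorem}

Proposition \ref{prop:hull} is the version for arbitrary varieties. The cube $K=[0,1]^n$ gives back \eqref{eq:old}. The Euclidean ball gives a bound of the Cauchy--Crofton kind discussed in \cite[Section 16]{Nis26a}. Our improvement comes from the simplex, for which $H_\Sigma$ dominates the Jacobians of all the coordinate projections at once.

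As in \cite{Mik17,Nis26a}, we regard $V$ as the real locus of $V\times\conj(V)$. In place of counting the real points in the fibres of a projection, we compute the part of a Monge--Amp\`ere measure which concentrates on the real locus. The description of such a density as the volume of a convex set goes back to Bedford and Taylor \cite{BT86}, and Monge--Amp\`ere measures were applied to the area of amoebas in \cite{PR04}. For curves we also use two ideas from discrete geometry: the random sampling of Clarkson and Shor \cite{CS89}, and Matou\v sek's passage between consecutive levels of a linear program \cite{Mat95}. The lower bound degenerates the symmetric powers of lines studied in \cite[Section 7]{Nis26a}. For $k=1$ this degeneration is a special case of the formula of \cite{Nis26b} for nested clusters of points.

\subsection*{Organisation of the paper}
Section \ref{sec:notation} contains the notation and two pointwise inequalities. Section \ref{sec:counting} estimates the degrees which enter the main estimate, and Section \ref{sec:main} proves Theorems \ref{thm:main} and \ref{thm:convex}. Parts (a), (b) and (c) of Theorem \ref{thm:sharp} are proved in Sections \ref{sec:lower}, \ref{sec:odd} and \ref{sec:curves} respectively. Section \ref{sec:open} states what remains open.

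\section{Notation and two inequalities of linear algebra}\label{sec:notation}

Integrals over $V$ are taken over its smooth locus, for the metric induced by $\sum_j|dz_j/z_j|^2$. The letter $I$ always denotes a subset of $[n]$ with $2k$ elements. For vectors $v_1,\dots,v_n$ in a Euclidean space of dimension $2k$ we define $H_K$ as above, and we put
$$J_I=|\det(v_i)_{i\in I}|,\qquad J=\Big(\sum_IJ_I^2\Big)^{1/2},\qquad H_S=H_{\Sigma_S}=(2k)!\Vol_{2k}\conv(0,v_j:j\in S).$$
Thus $H_I=J_I$. When the $v_j$ are the gradients of the $\log|z_j|$, the Cauchy--Binet formula shows that $J$ is the Jacobian of $\Log|_V$. The image of the singular locus is $\Hm^{2k}$-null, so the area formula \cite[Theorem 3.2.3]{Fed69} gives
\begin{equation}\label{eq:area}
\MVol(V)=\int_VJ\,d\mathrm{vol}=\int_{\R^n}\#\big(V\cap\Log^{-1}(x)\big)\,d\Hm^{2k}(x)\ge\Hm^{2k}(\A(V)).
\end{equation}
The densities $J\,d\mathrm{vol}$ and $H_K\,d\mathrm{vol}$ do not depend on the Riemannian metric of $V$ used to define gradients and volumes. They may therefore be computed with the Euclidean metric of any chart.

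\begin{lemma}\label{lem:cs}
One has $J^2\le H_\Sigma\sum_IJ_I$.
\end{lemma}

\begin{proof}
Since $\Sigma_I\subset\Sigma$, we have $J_I=H_I\le H_\Sigma$ for every $I$.
\end{proof}

\begin{lemma}\label{lem:odd}
Every $m\in\R^n$ satisfies
$$\Big(\sum_jm_j^2\Big)^{1/2}\le\frac1{\sqrt2}\sum_j|m_j|+\Big(1-\frac1{\sqrt2}\Big)\Big|\sum_jm_j\Big|.$$
If equality holds, then $m$ is a multiple of some $e_i$ or of some $e_i-e_j$.
\end{lemma}

\begin{proof}
Let $p$ be the sum of the positive entries and $-q$ the sum of the negative entries. Replacing $m$ by $-m$, we may assume $p\ge q$. The right-hand side is then $\sqrt2\,q+(p-q)$. The left-hand side is at most the length of the vector $(p,q)=(q,q)+(p-q,0)$, and the triangle inequality concludes. Equality requires at most one entry of each sign, and $q=0$ or $p=q$.
\end{proof}

\section{Counting solutions on the doubled variety}\label{sec:counting}

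Let $X$ be an algebraic variety of pure dimension $2k$, let $u:X\to(\C^*)^n$ be a morphism, and let $A\subset\Z^n$ be finite and nonempty. We write $\deg_A(u)$ for the number of solutions in $X$ of $2k$ generic equations of the form $\sum_{a\in A}c_au^a=0$. Let $u_A=[u^a]_{a\in A}:X\to\PP^{|A|-1}$. A component of $X$ on which $u_A$ is generically finite contributes to $\deg_A(u)$ the degree of this map times the degree of the closure of its image. The other components contribute nothing.

Let $\omega$ be the Fubini--Study form, with integral $1$ on a line. Raising the homogeneous coordinates to the power $N$ is a morphism of $\PP^{|A|-1}$ which multiplies the class of $\omega$ by $N$. Hence, with $NA=\{Na:a\in A\}$,
\begin{equation}\label{eq:mass}
\int_X(u_{NA}^*\,\omega)^{2k}=N^{2k}\deg_A(u)\qquad\text{for every integer }N\ge1 .
\end{equation}

\begin{definition}
Let $\conj(V)$ be the complex conjugate of $V$. We put $\delta_A(V)=\deg_A(u)$, where $X=V\times\conj(V)$ and $u(z,w)=z/w$, the quotient being taken coordinatewise. When $A$ is the vertex set of $\Sigma_S$, we write $\deg_S(u)$ and $\delta_S(V)$.
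\end{definition}

We use Bernstein's theorem \cite{Ber75}, \cite[Section 5.5]{Ful93}: a square system of Laurent polynomials has at most as many isolated zeros in the torus as the mixed volume of its Newton polytopes, and exactly that many zeros when the coefficients are generic. We also use the following form of B\'ezout's theorem \cite[Section 12.2]{Ful98}: if $Y$ and $Z$ are subvarieties of complementary dimensions in a product of projective spaces, then the number of isolated points of $Y\cap Z$ is at most the intersection number $Y\cdot Z$.

\begin{proposition}\label{prop:degree}
If $V$ has degree $d$ and $|S|\ge2k$, then $\delta_S(V)\le\binom{|S|-k}kd^2$.
\end{proposition}

\begin{proof}
Put $r=|S|$, and let $\Lambda\subset\PP^r$ be a generic linear subspace of dimension $r-2k$. The set
$$Z^\circ=\{(z,w)\in(\C^*)^n\times(\C^*)^n:\ [1:z_S/w_S]\in\Lambda\}$$
has pure codimension $2k$. Let $Z$ be its closure in $\PP^n\times\PP^n$. The number $\delta_S(V)$ is the cardinality of the finite set $Z^\circ\cap(V\times\conj(V))$. The closures of $V$ and of $\conj(V)$ are both homologous to $d$ times a $k$-plane. Therefore $\delta_S(V)\le d^2\,Z\cdot(L\times L')$, where $L,L'\subset\PP^n$ are $k$-planes.

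Choose $L$ and $L'$ generic. By Kleiman's theorem \cite{Kle74}, $L\times L'$ misses $Z\setminus Z^\circ$ and meets $Z^\circ$ transversally, so it suffices to count the points of $Z^\circ\cap(L\times L')$. The projection to the homogeneous coordinates indexed by $\{0\}\cup S$ maps $L$ isomorphically onto a $k$-plane $L_S\subset\PP^r$. Substitute the products $y_jw_j$, $j\in\{0\}\cup S$, into the $r-k$ linear equations of $L_S$. This gives $r-k$ bilinear equations in
$$(y,w)\in\Lambda\times L'\simeq\PP^{r-2k}\times\PP^k .$$
Each point $(z,w)$ of $Z^\circ\cap(L\times L')$ gives a solution $(y,w)$ with $y=[1:z_S/w_S]$, and this solution determines $z$. It is isolated, because every nearby solution also comes from a point of the finite set $Z^\circ\cap(L\times L')$. By the bihomogeneous B\'ezout theorem, the number of isolated solutions is at most the coefficient of $h_1^{r-2k}h_2^k$ in $(h_1+h_2)^{r-k}$, which is $\binom{r-k}k$.
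\end{proof}

\begin{proposition}\label{prop:bernstein}
Let $V=\{f_1=\dots=f_{n-k}=0\}$ have dimension $k$, the Newton polytope of $f_j$ being $\Delta_j$. Then $\delta_A(V)\le\alpha_{\conv(A)}$ for every $A$. Moreover $\alpha_\Sigma\le\sum_I\alpha_{\Sigma_I}$.
\end{proposition}

\begin{proof}
The points counted by $\delta_A(V)$ are the zeros in $(\C^*)^{2n}$ of a square system. It consists of the $f_j(z)$, the polynomials $\bar f_j(w)$ with conjugate coefficients, and $2k$ generic polynomials $\sum_ac_a(z/w)^a$. The Newton polytopes are those in the definition of $\alpha_{\conv(A)}$, so Bernstein's theorem gives the first assertion.

For the second, we first show that $\deg_{[n]}(u)\le\sum_I\deg_I(u)$ for every morphism $u:X\to(\C^*)^n$ as above. By the description of the contributions of the components, it suffices to treat the inclusion of an irreducible subvariety $F\subset(\C^*)^n$ of dimension $2k$. Let $\Lambda\subset\C^n$ be a generic affine subspace of codimension $2k$, and take closures in $(\PP^1)^n$. The projection of $\overline F$ to $(\PP^1)^I$ has degree $\deg_I(u)$, and the projection of $\overline\Lambda$ to the remaining factors has degree $1$. Hence
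$$\deg_{[n]}(u)=\#(F\cap\Lambda)\le\overline F\cdot\overline\Lambda=\sum_I\deg_I(u).$$
Now let $X=V_1\times V_2$, where $V_1$ and $V_2$ are defined by two independent generic systems with the Newton polytopes $\Delta_j$, and let $u=z/w$. By Bernstein's theorem $\deg_S(u)=\alpha_{\Sigma_S}$ for every $S$, which gives the second assertion.
\end{proof}

\begin{remark}\label{rem:alpha}
The polytope $\widetilde\Sigma_I$ is a unimodular simplex in the kernel of the lattice projection $(a,b)\mapsto(a_I+b_I,a_{\hat I},b_{\hat I})$, where $\hat I=[n]\setminus I$. By the product formula for mixed volumes \cite[Theorem 5.3.1]{Sch14}, $\alpha_{\Sigma_I}$ is the mixed volume in $\R^{2n-2k}$ of the images of the $\Delta_j\times0$ and the $0\times\Delta_j$. This is the number $\alpha_I$ of \cite[Definition 3.1]{Nis26a}. The same formula and multilinearity give $\alpha_K=(2k)!\sum_I\alpha_I$ for the cube $K=[0,1]^n$, for which $H_K=(2k)!\sum_IJ_I$.
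\end{remark}

\section{The main estimate}\label{sec:main}

\begin{proposition}\label{prop:hull}
For every $k$-dimensional variety $V\subset(\C^*)^n$ and every finite nonempty set $A\subset\Z^n$,
$$\int_VH_{\conv(A)}\,d\mathrm{vol}\le\pi^{2k}\delta_A(V).$$
\end{proposition}

\begin{proof}
On $X=V\times\conj(V)$ put $x_a=\log|u^a|$ for $a\in A$, and let $f(x)=\frac12\log\sum_ae^{2x_a}$. The form
$$\omega_N=u_{NA}^*\,\omega=\tfrac i\pi\,\partial\bar\partial\big(f(Nx)\big)$$
is semipositive. We bound from below the mass of $\omega_N^{2k}$ near the real locus $\{(z,\bar z):z\in V\}$, and compare it with the total mass \eqref{eq:mass}.

Let $\zeta\mapsto z(\zeta)$ be a holomorphic chart of $V$ near a smooth point, defined on a ball of $\C^k$. Then $\zeta\mapsto z^*(\zeta)=\overline{z(\bar\zeta)}$ is a holomorphic chart of $\conj(V)$, and
$$\xi=(\xi',\xi'')\longmapsto\big(z(\xi'+i\xi''),\,z^*(\xi'-i\xi'')\big)$$
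is a holomorphic chart of $X$ in which the real locus is $\{\xi\in\R^{2k}\}$. Write $\xi=s+it$ with $s,t\in\R^{2k}$. In this chart $u^a=e^{2i\theta_a}$, where $\theta_a$ is holomorphic and $\theta_a(s)$ is a branch of $\arg z^a$ for real $s$.

The function $x_a=-2\im\theta_a$ is pluriharmonic, and $\partial x_a=i\,d\theta_a$. Denoting by $f_{ab}$ the second derivatives of $f$, we obtain
$$\omega_N^{2k}=(2k)!\Big(\frac2\pi\Big)^{2k}N^{4k}D_N\,ds\,dt,\qquad D_N=\det\Big(\sum_{a,b}f_{ab}(Nx)\,\frac{\partial\theta_a}{\partial\xi_\mu}\,\overline{\frac{\partial\theta_b}{\partial\xi_\nu}}\Big)_{\mu,\nu}\ge0 .$$
After the substitution $t=\tau/(2N)$ this reads
\begin{equation}\label{eq:rescaled}
N^{-2k}\omega_N^{2k}=\frac{(2k)!}{\pi^{2k}}\,D_N\Big(s+\frac{i\tau}{2N}\Big)\,ds\,d\tau .
\end{equation}

Fix $(s,\tau)$ and let $N\to\infty$. Then $Nx_a\to-\langle\nabla\theta_a(s),\tau\rangle$, and the derivatives of $\theta_a$ tend to the components of the real vector $\nabla\theta_a(s)$. Hence $D_N(s+i\tau/2N)$ tends to the Hessian determinant of the convex function
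$$g_s(\tau)=\tfrac12\log\sum_ae^{-2\langle\nabla\theta_a(s),\tau\rangle}.$$
Let $Q_s=\conv(\nabla\theta_a(s):a\in A)$. If $Q_s$ has nonempty interior, then $-\nabla g_s$ is a diffeomorphism of $\R^{2k}$ onto this interior \cite[Section 4.2]{Ful93}. So in all cases
$$\int_{\R^{2k}}\det\operatorname{Hess}g_s(\tau)\,d\tau\ge\Vol(Q_s).$$
By the Cauchy--Riemann equations, multiplication by $i$ in the tangent space of $V$, which is an isometry, maps the gradient of $\log|z^a|$ to that of $\arg z^a$. Therefore $(2k)!\Vol(Q_s)\,ds=H_{\conv(A)}\,d\mathrm{vol}$.

Let $C_1,\dots,C_r$ be pairwise disjoint compact subsets of the smooth locus of $V$, each contained in a chart as above. For small $\varepsilon>0$ the tubes $\{s\in C_l,\ |t|<\varepsilon\}$ are pairwise disjoint subsets of $X$. In the variables $(s,\tau)$ the $l$-th tube is $C_l\times\{|\tau|<2N\varepsilon\}$, which increases to $C_l\times\R^{2k}$. By \eqref{eq:mass}, \eqref{eq:rescaled} and Fatou's lemma,
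$$\delta_A(V)=\lim_{N\to\infty}N^{-2k}\int_X\omega_N^{2k}\ge\pi^{-2k}\sum_{l=1}^r\int_{C_l}H_{\conv(A)}\,d\mathrm{vol}.$$
The supremum of the last sum over all such families is $\int_VH_{\conv(A)}\,d\mathrm{vol}$.
\end{proof}

Combining Propositions \ref{prop:hull} and \ref{prop:degree}, we obtain for every variety of degree $d$
\begin{equation}\label{eq:hulldeg}
\int_VH_S\,d\mathrm{vol}\le\pi^{2k}\binom{|S|-k}kd^2\qquad\text{whenever }|S|\ge2k .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:convex}]
For lattice polytopes the inequality follows from Propositions \ref{prop:hull} and \ref{prop:bernstein}. Both sides are homogeneous of degree $2k$ in $K$, so it holds for rational polytopes. In general, choose rational polytopes $K_l\supset K$ converging to $K$. Then $H_K\le H_{K_l}$, and $\alpha_{K_l}\to\alpha_K$ by the continuity of mixed volumes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
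By \eqref{eq:area}, Lemma \ref{lem:cs} and the Cauchy--Schwarz inequality,
$$\Hm^{2k}(\A(V))\le\MVol(V)\le\Big(\int_VH_\Sigma\,d\mathrm{vol}\Big)^{1/2}\Big(\sum_I\int_VH_I\,d\mathrm{vol}\Big)^{1/2}.$$
Applying \eqref{eq:hulldeg} to $S=[n]$ and to the $\binom n{2k}$ sets $S=I$ gives \eqref{eq:main}. Applying Theorem \ref{thm:convex} instead gives the first inequality of \eqref{eq:mainMV}. The second is contained in Proposition \ref{prop:bernstein}.
\end{proof}

\begin{remark}
All our upper bounds hold for the multivolume. In the setting of \cite[Theorem 5.5]{Nis26a}, where a finite group $\Gamma$ of symmetries gives $\Hm^{2k}(\A(V))\le|\Gamma|^{-1}\MVol(V)$, the resulting bounds for the volume may therefore be divided by $|\Gamma|$.
\end{remark}

\section{Symmetric powers of lines and the lower bound}\label{sec:lower}

For $R>1$ define $\Phi_R:\C^k\to\C^n$ by $\Phi_R(q)_j=\prod_{i=1}^k(q_i-R^j)$. These coordinates are affine functions of the elementary symmetric functions of $q$, and they determine those functions because $n\ge k$. So the image of $\Phi_R$ is an affine $k$-plane, and two points have the same image only if they differ by a permutation. Let $L_R$ be the part of this plane which lies in the torus. In the terminology of \cite[Section 7]{Nis26a}, it is the $k$-th symmetric power of a real line.

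\begin{proposition}\label{prop:degen}
One has $\liminf_{R\to\infty}\MVol(L_R)\ge\pi^{2k}s(n,k)$.
\end{proposition}

\begin{proof}
Fix $\varepsilon>0$, and let $\Omega=\{s\in\C:\varepsilon\le|s|\le1/\varepsilon,\ |s-1|\ge\varepsilon\}$. For $a\in P(n,k)$ put $b_0=0$ and $b_i=a_1+\dots+a_i+i$, so that $b_k\le n$. Consider the points $q=(R^{b_1}s_1,\dots,R^{b_k}s_k)$ with $s\in\Omega^k$. For large $R$ these points satisfy $|q_1|<\dots<|q_k|$, their images lie in the torus, and different $a$ give disjoint sets of points. They therefore parametrise pairwise disjoint subsets of $L_R$ injectively.

Fix $a$. As $R\to\infty$, the form $d\log(R^{b_i}s_i-R^j)=ds_i/(s_i-R^{j-b_i})$ converges uniformly on $\Omega$. Its limit is $ds_i/s_i$ if $j<b_i$, $ds_i/(s_i-1)$ if $j=b_i$, and $0$ if $j>b_i$. So the differential of $\Log\circ\,\Phi_R$, in the variables $s$, converges uniformly on $\Omega^k$ to the differential of
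$$s\longmapsto\sum_{i=1}^k\Big(\log|s_i|\,(e_1+\dots+e_{b_i-1})+\log|s_i-1|\,e_{b_i}\Big).$$
A unitriangular transformation takes the $2k$ vectors in this formula to the vectors $e_{b_{i-1}+1}+\dots+e_{b_i-1}$ and $e_{b_i}$. These are pairwise orthogonal, of lengths $\sqrt{a_i}$ and $1$. The Jacobian of the limit map is therefore $\sqrt{a_1\cdots a_k}\,\prod_i\rho(s_i)$, where $\rho(s)=|\im s|\,|s|^{-2}|s-1|^{-2}$ is the Jacobian of $s\mapsto(\log|s|,\log|s-1|)$.

Summing over $a$, we get $\liminf\MVol(L_R)\ge s(n,k)\big(\int_\Omega\rho\big)^k$. Finally $\int_\C\rho=\pi^2$, since this integral is twice the area of the amoeba of a line in $(\C^*)^2$ \cite{PR04,Pas08}. It remains to let $\varepsilon\to0$.
\end{proof}

To pass from multivolumes to volumes we perturb $L_R$. The generic injectivity used in the next proof is part of \cite[Theorem 5.20]{Nis26a}; we include a short argument for it.

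\begin{proposition}\label{prop:lower}
Let $n>2k$, let $p\ge1$ be an integer, and let $\lambda<s(n,k)$. There is a $k$-dimensional variety $V\subset(\C^*)^n$ of degree $d=p^k$ with $\Hm^{2k}(\A(V))>\pi^{2k}\lambda d^2$. For $p=1$ it can be taken to be a generic $k$-plane.
\end{proposition}

\begin{proof}
For $c=(c_1,\dots,c_n)\in(\C^{k+1})^n$ consider the affine map $z_j=c_j\cdot(1,t)$, $t\in\C^k$. When it is injective, let $L(c)$ be the part of its image in the torus. Then $\MVol(L(c))$ is the integral over $t$ of a nonnegative Jacobian, which is continuous in $(c,t)$ wherever no $z_j$ vanishes. By Fatou's lemma, $\MVol(L(c))$ is lower semicontinuous in $c$. By Proposition \ref{prop:degen}, it exceeds $\pi^{2k}\lambda$ on a nonempty open set of parameters $c$.

Let $W$ be the semialgebraic set of triples $(c,t,t')$ with $t\ne t'$ and $|c_j\cdot(1,t)|^2=|c_j\cdot(1,t')|^2$ for all $j$. For fixed $t\ne t'$, the $j$-th condition is a nontrivial real polynomial equation in $c_j$ alone. Hence
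$$\dim_\R W\le2n(k+1)-n+4k<2n(k+1)+2k,$$
and the projection of $W$ to the space of pairs $(c,t)$ is null. By Fubini's theorem, for almost every $c$, almost every point of $L(c)$ is the only point of its fibre under $\Log$. For such $c$, \eqref{eq:area} is an equality. We obtain in this way a $k$-plane $L$ whose amoeba map is injective almost everywhere and with $\Hm^{2k}(\A(L))>\pi^{2k}\lambda$.

Let $V$ be the image of $L$ under $z\mapsto(z_1^p,\dots,z_n^p)$. Points identified by this map have the same image under $\Log$, so $L\to V$ is birational and $V$ has degree $p^k$. Since $\A(V)=p\,\A(L)$, the volume is multiplied by $p^{2k}=d^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}\textup{(a)}]
The first inequality is Proposition \ref{prop:lower}, and the second is Theorem \ref{thm:main}. For the third, note that the coefficient of $x^{a-1}$ in $(1-x)^{-3/2}$ is $\gamma_a=\Gamma(a+\frac12)/(\Gamma(\frac32)\Gamma(a))$. Log-convexity gives $\Gamma(a+\frac12)^2\le\Gamma(a)\Gamma(a+1)=a\,\Gamma(a)^2$, that is $\sqrt a\ge\frac{\sqrt\pi}2\gamma_a$.

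Put $r=n-2k$. The sum of $\gamma_{a_1}\cdots\gamma_{a_k}$ over $P(n,k)$ is the coefficient of $x^r$ in $(1-x)^{-3k/2-1}$. Hence
$$\Big(\frac4\pi\Big)^{k/2}s(n,k)\ge\prod_{i=1}^r\frac{i+3k/2}i\ge\prod_{i=1}^r\frac{\sqrt{(i+k)(i+2k)}}i=\binom{n-k}k^{1/2}\binom n{2k}^{1/2},$$
by the inequality between the arithmetic and geometric means.
\end{proof}

\begin{remark}\label{rem:asym}
The constant of \eqref{eq:main} is asymptotically exact when $k\to\infty$ and $1\le r=n-2k=o(\sqrt k)$. Indeed, the $a\in P(n,k)$ with $r$ entries equal to $2$ give $s(n,k)\ge2^{r/2}\binom kr$. The last product above is at most $2^{r/2}\binom{k+r}r$. The ratio of these two bounds is at most $(1+\frac r{k-r+1})^r$, which tends to $1$.
\end{remark}

\section{\texorpdfstring{Varieties of dimension $k$ in $(\C^*)^{2k+1}$}{Varieties of dimension k in a torus of dimension 2k+1}}\label{sec:odd}

\begin{proposition}\label{prop:odd}
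Every variety $V\subset(\C^*)^{2k+1}$ of dimension $k$ and degree $d$ satisfies $\MVol(V)<(1+k\sqrt2)\,\pi^{2k}d^2$.
\end{proposition}

\begin{proof}
Let $n=2k+1$, and let $m_j$ be $(-1)^j$ times the determinant of the vectors $v_1,\dots,v_n$ with $v_j$ omitted. Then $\sum_jm_jv_j=0$ and $J^2=\sum_jm_j^2$. By \eqref{eq:hulldeg}, $\int_V|m_j|\,d\mathrm{vol}\le\pi^{2k}d^2$ for each $j$. Moreover
$$\Big|\sum_jm_j\Big|=|\det(v_1-v_n,\dots,v_{n-1}-v_n)|.$$
This is the Jacobian $J_{[n-1]}$ for the image of $V$ under $z\mapsto(z_1/z_n,\dots,z_{n-1}/z_n,1/z_n)$. That map permutes the homogeneous coordinates of $\PP^n$, so it preserves the degree, and $\int_V|\sum_jm_j|\,d\mathrm{vol}\le\pi^{2k}d^2$ as well. Integrating Lemma \ref{lem:odd} gives
$$\MVol(V)\le\Big(\frac{2k+1}{\sqrt2}+1-\frac1{\sqrt2}\Big)\pi^{2k}d^2=(1+k\sqrt2)\,\pi^{2k}d^2.$$

Suppose that equality holds. By continuity, Lemma \ref{lem:odd} is then an equality at every smooth point. Let $V_0$ be an irreducible component on which $J\not\equiv0$. On some nonempty open subset of $V_0$, the vector $m$ is a nonzero multiple of a fixed $e_i$ or of a fixed $e_i-e_j$. So $v_i=0$ or $v_i=v_j$ on this subset, and by analytic continuation on the whole smooth locus of $V_0$. In both cases $J\le\sqrt2\,J_{[n]\setminus\{i\}}$ on $V_0$, and \eqref{eq:hulldeg} gives $\MVol(V_0)\le\sqrt2\,\pi^{2k}(\deg V_0)^2$. Summing over the components, we get $\MVol(V)\le\sqrt2\,\pi^{2k}d^2$, a contradiction.
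\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}\textup{(b)}]
The set $P(2k+1,k)$ consists of $(1,\dots,1)$ and of the $k$ vectors obtained from it by changing one entry to $2$. So $s(2k+1,k)=1+k\sqrt2$, and Propositions \ref{prop:lower} and \ref{prop:odd} apply.
\end{proof}

\begin{corollary}\label{cor:planes}
The supremum of the volumes of the amoebas of $k$-planes in $(\C^*)^{2k+1}$ is $(1+k\sqrt2)\pi^{2k}$. Over the $k$-th symmetric powers of real lines, the supremum is $2^{-k}(1+k\sqrt2)\pi^{2k}$. Neither supremum is attained.
\end{corollary}

\begin{proof}
The assertions on all $k$-planes follow from Propositions \ref{prop:lower} and \ref{prop:odd}. By \cite[Theorem 7.1]{Nis26a}, the $k$-th symmetric power $V$ of a real line satisfies $\Hm^{2k}(\A(V))=2^{-k}\MVol(V)$. The remaining assertions therefore follow from Propositions \ref{prop:degen} and \ref{prop:odd}.
\end{proof}

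\section{Curves}\label{sec:curves}

For $k=1$ we use \eqref{eq:hulldeg} for all subsets $S$ together. For $t>0$, let $S_t$ be the random subset of $[n]$ which contains each index independently with probability $1-e^{-t}$. We shall need the formula
\begin{equation}\label{eq:sqrt}
\sqrt a=\frac1{2\sqrt\pi}\int_0^\infty(1-e^{-at})\,\frac{dt}{t^{3/2}},\qquad a\ge0 .
\end{equation}

\begin{lemma}\label{lem:levels}
For all $v_1,\dots,v_n\in\R^2$,
\begin{equation}\label{eq:levels}
J\le\frac1{2\sqrt\pi}\int_0^\infty\frac{\E\,H_{S_t}}{1-e^{-t}}\,\frac{dt}{t^{3/2}} .
\end{equation}
\end{lemma}

\begin{proof}
The right-hand side is a linear combination, with finite coefficients, of the $H_S$ with $|S|\ge2$. Both sides are thus continuous in the $v_j$, and we may assume that no three of the points $0,v_1,\dots,v_n$ are collinear.

For a pair $I$, let $T_I=\conv(0,v_i:i\in I)$, a triangle of area $J_I/2$. Let $\ell_I$ be the linear form which equals $1$ at the two points $v_i$, $i\in I$, and let $O(I)=\{c\in[n]:\ell_I(v_c)>1\}$. We call $|O(I)|$ the level of $I$, and we write $E_j$ for the sum of the $J_I$ over the pairs of level $j$.

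The polygon $\conv(0,v_i:i\in S)$ is triangulated by the $T_I$ with $I\subset S$ and $O(I)\cap S=\emptyset$. Hence $\E H_{S_t}=(1-e^{-t})^2\sum_je^{-jt}E_j$. By \eqref{eq:sqrt}, the right-hand side of \eqref{eq:levels} equals $\sum_jw_jE_j$, where $w_j=\sqrt{j+1}-\sqrt j$.

We claim that if $I$ has level $j\ge1$, then almost every point $y\in T_I$ lies in a triangle of level $j-1$. We may assume that $y$ is interior to $T_I$, that it lies on no line $\R v_i$, and that the numbers $\ell_{I'}(y)$ are distinct for distinct pairs $I'$. For $S\supset I$, the ray from $0$ through $y$ leaves the polygon $\conv(0,v_i:i\in S)$ through the interior of an edge. This edge corresponds to a pair $I(S)\subset S$ with $O(I(S))\cap S=\emptyset$ and $y\in T_{I(S)}$. Writing $y$ as a positive combination of the two vectors indexed by $I(S)$, we see that
\begin{equation}\label{eq:dual}
\ell_{I'}(y)\le\ell_{I(S)}(y)\qquad\text{for every pair }I'\text{ with }O(I')\cap S=\emptyset .
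\end{equation}
Put $S_0=[n]\setminus O(I)$, so that $I(S_0)=I$. For $c\in O(I)$ put $I_c=I(S_0\cup\{c\})$. Then $c\in I_c$: otherwise $I_c=I(S_0)=I$, which is impossible because $c\notin O(I_c)$. In particular the pairs $I_c$ are distinct. Choose $c$ for which $\ell_{I_c}(y)$ is largest. If some $c'\in O(I)\setminus\{c\}$ did not belong to $O(I_c)$, then \eqref{eq:dual} with $S=S_0\cup\{c'\}$ would give $\ell_{I_c}(y)\le\ell_{I_{c'}}(y)$, contrary to this choice. So $O(I_c)=O(I)\setminus\{c\}$. Since $y\in T_{I_c}$, the claim is proved.

By induction, a triangle of level $j$ is covered, up to a null set, by the triangles of level $i$, for each $i\le j$. Comparing areas, we get $J_I\le E_i$ whenever $I$ has level $j\ge i$. Since $w_0+\dots+w_{j-1}=\sqrt j$ and $w_j(w_j+2\sqrt j)=1$, it follows that
$$\Big(\sum_jw_jE_j\Big)^2=\sum_j\ \sum_{|O(I)|=j}w_jJ_I\Big(w_jE_j+2\sum_{i<j}w_iE_i\Big)\ge\sum_j\ \sum_{|O(I)|=j}J_I^2=J^2,$$
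which is \eqref{eq:levels}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}\textup{(c)}]
Let $V$ be a curve of degree $d$. By \eqref{eq:hulldeg}, $\int_VH_S\,d\mathrm{vol}\le\pi^2d^2\max(|S|-1,0)$ for every $S$. The number $\max(|S|-1,0)$ counts the $a\in[n-1]$ such that $S$ contains $a+1$ and meets $[a]$. Its expectation for $S=S_t$ is therefore $(1-e^{-t})\sum_{a=1}^{n-1}(1-e^{-at})$. Integrating \eqref{eq:levels} over $V$ and using \eqref{eq:sqrt}, we obtain
$$\Hm^2(\A(V))\le\MVol(V)\le\pi^2d^2\sum_{a=1}^{n-1}\sqrt a=\pi^2d^2\,s(n,1).$$
Proposition \ref{prop:lower} with $k=1$ and $p=d$ shows that this bound is the supremum in each degree.
\end{proof}

\section{Open problems}\label{sec:open}

Theorem \ref{thm:sharp} determines the order of $c(n,k)$ for every $k$, and its value when $k=1$ or $n=2k+1$. Remark \ref{rem:asym} gives its asymptotic value when $n-2k=o(\sqrt k)$. In the first case not settled here we have
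$$9.29<3+2\sqrt2+2\sqrt3\le c(6,2)\le\sqrt{90}<9.49,$$
whereas the constant of \eqref{eq:old} is $15$.

\begin{problem}
Decide whether $c(n,k)=s(n,k)$ for all $k\ge2$ and $n\ge2k+2$. We have not proved the corresponding upper bound even for $k$-planes.
\end{problem}

\end{document}
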